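# Seiberg-Witten geometry from the BPS spectrum at small radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaiotto, Moore and Neitzke construct a hyperkähler metric from a prepotential and a BPS spectrum when the radius $R$ is large, and suggest that regularity for all $R$ may constrain these data. We prove that it does. For the finite spectra of $A_1$ theories of class $S$ with irregular punctures, in any genus and rank, we continue the metric along the zero section to all $R>0$. It stays positive if and only if the prepotential is that of the Hitchin system. In particular, the monopole and the dyon determine the Seiberg-Witten solution of the pure $SU(2)$ theory. For bipartite quivers with perpendicular central charges, no prepotential is regular unless the quiver is Dynkin or affine.

## 1. Introduction and Summary

The subject of this paper is the hyperkähler metric which Gaiotto, Moore and Neitzke [1] attach to a $d=4$, $\mathcal N=2$ theory on $\mathbb R^3\times S^1$. Their construction takes two inputs, a prepotential and a BPS spectrum. It produces the metric by iterating an integral equation, and the iteration converges when the radius $R$ of the circle is large.

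At large $R$ the two inputs are independent. Once the spectrum is given as a function of the central charges, every prepotential with $\operatorname{Im}\tau>0$ gives a metric. A field theory, however, makes sense on a circle of any radius. It was suggested in [1, §5.5] that regularity for all $R$ might constrain both inputs, as it constrains two-dimensional theories in the work of Cecotti and Vafa [2]. We prove constraints of both kinds.

We test regularity on the zero section of the torus fibration, where the Wilson lines vanish. There the metric is a constant multiple of $R H_R$, where $H_R$ is a Hermitian form defined on all variations of the central charge. We call a prepotential *regular* if the restriction of $H_R$ to its Coulomb branch continues real-analytically from large $R$ to all $R>0$ and stays positive definite. This condition is necessary for the full metric to be regular at all radii.

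**Theorem 1.** *Let $\phi$ be a meromorphic quadratic differential on a compact Riemann surface, with simple zeros and at least one pole, all poles having order at least 3. Suppose that $\phi$ lies in a finite chamber (Section 2.3), and take its saddle connections as the BPS spectrum. Then $H_R$ continues real-analytically to all $R>0$. For each nonzero variation $u$ of the central charge at fixed masses:*

*(a) if $u$ is tangent to the Hitchin base through $\phi$, then $H_R(u,u)>0$ for all $R$;*

*(b) otherwise $H_R(u,u)\to-\infty$ as $R\to0$.*

*Hence a connected Coulomb branch in this chamber is regular if and only if it is an open subset of a Hitchin base.*

Thus the spectrum and the central charges determine $\tau$. The theorem covers the Argyres-Douglas theories $(A_1,A_n)$, the $SU(2)$ theories with $N_f\le2$, and their generalizations to any genus and any number of irregular punctures.

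**Theorem 2.** *Suppose that the spectrum consists of the nodes of a connected bipartite quiver and their antiparticles, in the chamber without bound states. Consider a point where the central charges of sources and sinks lie on perpendicular rays (see (5.1)). If the underlying graph is neither an ADE nor an affine ADE Dynkin diagram, no prepotential is regular at that point.*

Rigorous work on the construction includes the large $R$ analysis of Garza [3] and the model geometries of Fredrickson and Zimet [4]. For Hitchin systems, a description at all $R$ by Fock-Goncharov coordinates was given at a physical level of rigor in [5], and applied to the Hitchin section in [6]. Allegretti [7] proved WKB asymptotics for the coordinates on that section. These works lead one to expect part (a), and our formula (3.10) is the meromorphic version of one of Dumas and Neitzke [8]. Indefinite structures closely related to $H_R$ were found by Frost, Gürdoğan and Mason [9] for polynomial differentials, and by Mazzoli, Seppi and Tamburelli [10] for closed surfaces.

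The equation behind Theorem 2 is a familiar TBA system. It is uniquely solvable at all radii for ADE graphs [11], and constant positive solutions of its Y-system exist only for Dynkin-type graphs [12]. Critical radii in related systems have been observed numerically [13].

To our knowledge, part (b), the resulting determination of the prepotential, and Theorem 2 are new.

### Summary

In Section 2 we define $H_R$ and show that it comes from a real structure on the space of variations. It is therefore determined by what happens along a single positive Lagrangian plane.

In Section 3 we solve the integral equation using Hitchin's equation. This gives the real structure on the tangent plane to the Hitchin base, for all $R$, and proves part (a).

Section 4 contains the main estimate. As $R\to0$ the form $H_R$ tends to zero on that plane, and hence to $-\infty$ on its orthogonal complement. We must show that the complement does not tilt too quickly. The tilt is produced near the poles, where the solution becomes rotationally symmetric, and there it is suppressed by a selection rule for angular momentum.

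In Section 5 we prove Theorem 2 and apply both theorems to two-particle spectra. The analytic details are in three appendices.

### Discussion

- The "only if" statement of Theorem 1, and Theorem 2, apply a fortiori to the full metric. We prove the "if" statement only along the zero section. Its extension to the whole torus is expected from [5].
- The directions in part (b) are the couplings: the complex structure of the surface, the positions of the poles and their irregular parts. The small circle therefore distinguishes couplings from moduli, although the integral equation treats them alike.
- The finite chamber is used only to compare Hitchin's equation with the integral equation. Since tangency to the Hitchin bases is a holomorphic condition, the "only if" statement extends to any connected Coulomb branch in the space of differentials which meets such a chamber. We do not treat regular punctures.

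## 2. Preliminaries

### 2.1 The integral equation on the zero section

Let $\hat\Gamma$ be the charge lattice, with antisymmetric pairing $\langle\,,\rangle$, and let $\Gamma$ be its quotient by the flavor charges. We hold the masses fixed, so variations of the central charge $Z$ lie in $V=\operatorname{Hom}(\Gamma,\mathbb C)$. This space has a symplectic form, normalized by

$$\{u,\langle\,\cdot\,,\gamma\rangle\}=u_\gamma .$$

Locally, a prepotential is the same as a complex Lagrangian submanifold $\mathcal B$ of the space of central charges. The condition $\operatorname{Im}\tau>0$ says that $H_\infty(u,u)=i\{u,\bar u\}$ is positive on $T\mathcal B$. Our $Z$ is $\pi$ times that of [1].

Our spectra are finite sets $S=-S$ of hypermultiplets with $Z_\gamma\ne0$, such that $\langle\gamma,\gamma'\rangle=0$ whenever $Z_\gamma/Z_{\gamma'}$ is real. We use a quadratic refinement equal to $-1$ on $S$, and set all Wilson lines to zero. The equation of [1, §5.3] for $Y_\gamma=\log\mathcal X_\gamma$ becomes

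$$Y_\gamma(\zeta)=R\Big(\frac{Z_\gamma}{\zeta}+\zeta\bar Z_\gamma\Big)-\frac1{4\pi i}\sum_{\gamma'\in S}\langle\gamma,\gamma'\rangle\int_{\ell_{\gamma'}}\frac{d\zeta'}{\zeta'}\frac{\zeta'+\zeta}{\zeta'-\zeta}\log\big(1+e^{Y_{\gamma'}(\zeta')}\big), \tag{2.1}$$

where $\ell_\gamma=-Z_\gamma\mathbb R_+$.

The kernel is bounded between distinct rays, and on $\ell_\gamma$ the semiflat term is at most $-2R|Z_\gamma|$. So for large $R$ the right side is a contraction on the functions which differ from the semiflat term by at most $1$ on their own rays. The resulting solution is real-analytic in $(R,Z)$. By uniqueness,

$$Y(-\zeta)=-Y(\zeta),\qquad Y(1/\bar\zeta)=\overline{Y(\zeta)} .$$

As $\zeta\to0$ we have $Y=R\,(Z/\zeta+\zeta W+o(\zeta))$, with

$$W_\gamma=\bar Z_\gamma-\frac1{2\pi iR}\sum_{\gamma'\in S}\langle\gamma,\gamma'\rangle\int_{\ell_{\gamma'}}\frac{d\zeta'}{\zeta'^2}\log\big(1+e^{Y_{\gamma'}}\big). \tag{2.2}$$

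Write $\partial_u$ and $\bar\partial_u$ for the holomorphic and antiholomorphic derivatives in the direction $u\in V$, and define

$$J_Ru=\bar\partial_uW\in V,\qquad H_R(u,u')=i\{u,J_Ru'\}. \tag{2.3}$$

By [1, §5.6], the Kähler form on the zero section is proportional to $R\{dZ,dW\}$. So the metric there is a constant multiple of $RH_R|_{T\mathcal B}$. Notice that $H_R$ itself does not depend on $\mathcal B$.

### 2.2 A real structure

The jumps of $Y$ are symplectomorphisms, so the pairing of two variations of $Y$ is holomorphic on $\mathbb C^\times$. The expansions at $0$ and $\infty$ show that

$$\zeta^2\{\partial_uY,\partial_{u'}Y\},\qquad \{\partial_uY,\bar\partial_{u'}Y\},\qquad \zeta^{-2}\{\bar\partial_uY,\bar\partial_{u'}Y\}$$

are bounded, and hence constant. Constancy of the first confirms that the Kähler form has type $(1,1)$. Comparing the two limits of the other two gives

$$\{u,J_Ru'\}=\overline{\{J_Ru,u'\}},\qquad \{J_Ru,J_Ru'\}=\overline{\{u,u'\}}. \tag{2.4}$$

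Thus $H_R$ is Hermitian and $J_R^2=1$. These identities persist under analytic continuation in $R$.

Let $L\subset V$ be a Lagrangian plane on which $H_R>0$. If both $v$ and $J_Rv$ lie in $L$, then $H_R(v,v)=0$. Hence $V=L\oplus J_RL$. Writing $u=v+J_Rv'$ with $v,v'\in L$, we get from (2.4)

$$H_R(u,u)=H_R(v,v)-H_R(v',v'),\qquad H_R(\,\cdot\,,v')|_L=i\{\,\cdot\,,u\}|_L. \tag{2.5}$$

### 2.3 Quadratic differentials

Let $(C,\phi)$ be as in Theorem 1. Let $\Sigma$ be the smooth compact double cover of $C$ on which $\phi=\lambda^2$. Write $C^\circ$ and $\Sigma^\circ$ for the complements of the poles. The data of Section 2.1 are

$$\hat\Gamma=H_1(\Sigma^\circ,\mathbb Z)^-,\qquad Z_\gamma=\oint_\gamma\lambda,\qquad \langle\gamma,\gamma'\rangle=\gamma'\cdot\gamma,$$

where the superscript denotes the part odd under the covering involution. Then $V=H^1(\Sigma,\mathbb C)^-$ and $\{u,u'\}=\int_\Sigma u\wedge u'$.

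The *Hitchin base* through $\phi$ is the affine space of differentials $\phi+2v\lambda$ on the fixed surface $C$, with $v$ in the Lagrangian plane

$$L_0=H^{1,0}(\Sigma)^- .$$

Its tangent plane is $L_0$.

Each saddle connection gives a pair of hypermultiplets $\pm\gamma$. A *finite chamber* is an open set of differentials with finitely many saddle connections, no two parallel, whose classes are constant. Such chambers are constructed in [14]. The refinement required in Section 2.1 is described in [5, §7].

We use the following facts from [5, §§6–7] and [15, §§3–5].

1. The periods $Z_\gamma$ are local coordinates on the space of pairs $(C,\phi)$ with given pole orders.
2. If there is no saddle connection of phase $\vartheta$, the trajectories of that phase cut $C^\circ$ into strips and half-planes. One trajectory from each gives an ideal triangulation. Its vertices are the asymptotic directions at the poles, and each triangle contains one zero.
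3. The boundary of the quadrilateral around an interior edge $E$ lifts to a cycle $\gamma_E$, oriented so that $\operatorname{Im}(e^{-i\vartheta}Z_{\gamma_E})<0$. These cycles form a basis of $\hat\Gamma$.
4. In a finite chamber the triangulation is constant between BPS rays, and it changes by one flip at each ray.

## 3. Continuing to all radii

### 3.1 Hitchin's equation

Write $\phi=P\,dz^2$. On the Hitchin section, Hitchin's equation is an equation for a conformal metric $h=e^U|dz|^2$ on $C^\circ$:

$$U_{z\bar z}=2R^2\big(e^U-e^{-U}|P|^2\big). \tag{3.1}$$

Put $\psi=\log(h/|\phi|)$ and $\kappa=e^{-\psi}$. In a flat coordinate $w$, with $dw=\lambda$, the equation reads

$$\psi_{w\bar w}=4R^2\sinh\psi. \tag{3.2}$$

In Appendix A we recall that for every $R>0$ there is a unique solution with $\psi$ bounded near the poles. It has $0\le\kappa\le1$, and it is real-analytic in $R$ and along the Hitchin base. At flat distance $d\ge1/R$ from the zeros,

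$$\psi+R^{-1}|\psi_w|\le C e^{-Rd}. \tag{3.3}$$

By (3.2), the odd one-form

$$\beta=\frac{\psi_w^2}{8R^2}\,dw+\cosh\psi\,d\bar w \tag{3.4}$$

is closed; it is the sinh-Gordon current used in [6]. Being odd, it has no period around a branch point.

### 3.2 Solving the Riemann-Hilbert problem

We follow the method of [5]. Equation (3.1) is the flatness condition for

$$\partial_z\Psi=\begin{pmatrix}U_z/2&RP/\zeta\\ R/\zeta&-U_z/2\end{pmatrix}\Psi,\qquad \partial_{\bar z}\Psi=R\zeta\begin{pmatrix}0&e^U\\ e^{-U}\bar P&0\end{pmatrix}\Psi. \tag{3.5}$$

Fix a sector between consecutive BPS rays, with its triangulation. On the universal cover, let $s_p$ be the flat section which decays at the vertex $p$, and put $\Delta_{pq}=s_p\wedge s_q$. If $E$ is the diagonal $13$ of a counterclockwise quadrilateral $1234$, define

$$\mathcal X_{\gamma_E}=\frac{\Delta_{12}\Delta_{34}}{\Delta_{23}\Delta_{14}},$$

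and extend multiplicatively to $\hat\Gamma$.

In Appendix B we show that, for large $R$ and $\zeta$ in the closed sector,

$$\mathcal X_\gamma=\exp\big[R(Z_\gamma/\zeta+\zeta\bar Z_\gamma)+f_\gamma\big],\qquad |f_\gamma|\le Ce^{-cR}.$$

Moreover $f_\gamma(1/\bar\zeta)=\overline{f_\gamma(\zeta)}$, and

$$f_\gamma=R\zeta\oint_\gamma(\beta-\bar\lambda)+o(\zeta)\qquad(\zeta\to0). \tag{3.6}$$

The Plücker relation $\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{23}\Delta_{14}$ gives the usual effect of a flip [5, §7]. On crossing $\ell_{\gamma'}$ counterclockwise, $\mathcal X_\gamma$ is multiplied by $(1+\mathcal X_{\gamma'})^{-\langle\gamma,\gamma'\rangle}$.

So $f_\gamma$ has the same jumps as the integral term of (2.1), evaluated on these $\mathcal X_{\gamma'}$. The difference of the two is holomorphic on $\mathbb C^\times$, with opposite finite limits at $0$ and $\infty$. It therefore vanishes, and $\log\mathcal X$ is the solution of (2.1). Comparing with (3.6),

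$$W_\gamma=\oint_\gamma\beta. \tag{3.7}$$

Both sides are analytic in $R$. Thus (3.7) holds for all $R$ above the threshold of the contraction argument, which is locally uniform in $\phi$.

### 3.3 Directions along the Hitchin base

Let $v=\xi\lambda\in L_0$, and deform $\phi$ to $(1+2t\xi)\phi$. Put $F=\partial U/\partial t|_{t=0}$ and $G=2\xi-F$. Differentiating (3.1) gives

$$F_{w\bar w}=2R^2(\kappa^{-1}F-\kappa G). \tag{3.8}$$

The function $F$ is smooth on $C^\circ$, and near the poles $F$ and its first two derivatives are square integrable in the flat metric (Appendix A).

To differentiate (3.7), subtract the exact form $d(\psi_w)/4R^2$ from $\beta$. In a fixed coordinate $z$ the result is

$$-\frac{T(U)-T(\frac12\log P)}{4R^2\sqrt P}\,dz+e^{-U}\sqrt P\,\bar P\,d\bar z,\qquad T(U)=U_{zz}-\tfrac12U_z^2 .$$

Applying $\partial/\partial\bar t$, we find $J_Rv=[\eta_v]$, where

$$\eta_v=-\frac{\partial_w(\kappa\,\partial_w\bar F)}{4R^2\kappa}\,dw+\kappa\bar G\,d\bar w. \tag{3.9}$$

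This form is closed, smooth at the branch points and square integrable. Since points have zero capacity, it is closed across the poles as well. It thus defines a class in $V$ for every $R>0$, depending analytically on $R$.

Let $d\nu=i\lambda\wedge\bar\lambda$, and write $(\,,)$ and $\|\cdot\|$ for the $L^2$ product and norm of one-forms on $\Sigma$. Using $2\xi=G+F$ and (3.8), and integrating by parts,

$$A(v):=i\{v,[\eta_v]\}=\int\xi\kappa\bar G\,d\nu=\frac12\int\Big(\kappa|G|^2+\kappa^{-1}|F|^2+\frac{|F_w|^2}{2R^2}\Big)d\nu. \tag{3.10}$$

This is the continuation of $H_R(v,v)$, and it is positive. We have proved part (a).

Equation (3.8) says that $F$ minimizes the last integral, with $G=2\xi-F$. The trial function $F=0$ gives an upper bound on $A(v)$, and $\kappa^{-1}\ge\kappa$ gives a lower bound. With $\|v\|_\kappa=\|\sqrt\kappa\,v\|$, we obtain

$$\|v\|_\kappa^2\le A(v)\le2\|v\|_\kappa^2,\qquad \|\eta_v^{0,1}\|^2\le2A(v). \tag{3.11}$$

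### 3.4 The remaining directions

Since $A>0$, every $u\in V$ is uniquely $v+[\eta_{v'}]$ with $v,v'\in L_0$, for every $R>0$. At large $R$, the identity $J_R^2=1$ gives

$$J_R\big(v+[\eta_{v'}]\big)=[\eta_v]+v'.$$

This formula continues $J_R$, and hence $H_R$, analytically to all $R>0$. By (2.5),

$$H_R(u,u)=A(v)-A(v'). \tag{3.12}$$

## 4. The limit of small radius

In this section $o(1)$ denotes a quantity tending to zero as $R\to0$, uniformly in $v\in L_0$.

### 4.1 The main estimate

Take the Hodge decomposition on $\Sigma$,

$$\eta_v=b+\bar a+dg,\qquad a,b\in L_0 .$$

We will prove that

$$A(b)=o(1)\,A(v). \tag{4.1}$$

First, (3.11) gives

$$\|\partial g\|=\|\bar\partial g\|\le\|\eta_v^{0,1}\|\le\sqrt{2A(v)}. \tag{4.2}$$

Second, $(\eta_v^{1,0},\kappa b)=0$. Indeed, by (3.9) the integrand is a constant multiple of $\partial_w\big(\kappa\,\partial_w\bar F\,\overline{b/\lambda}\big)\,d\nu$. This is the differential of a smooth one-form on $C^\circ$, which is integrable for the complete metric $h$. Since $\eta_v^{1,0}=b+\partial g$, we conclude that

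$$\|b\|_\kappa^2=-(\partial g,\kappa b). \tag{4.3}$$

### 4.2 A selection rule near the poles

At each pole of $\lambda$, choose a coordinate $z=e^{-x+iy}$ on $\Sigma$. Then

$$\lambda=(1+O(z))\lambda_0,\qquad \lambda_0=c\,z^{-k-1}dz,\qquad k\ge1 .$$

Put $x_*=k^{-1}\log(1/R)$, so that $R|\lambda|$ is of order one in the cylinder metric at $x=x_*$. Define discs

$$D=\{x\ge x_*/2\},\qquad D'=\{x\ge x_*-\sqrt{x_*}\}.$$

We say that a function or form has *spin* $j$ if the rotation $z\to e^{it}z$ multiplies it by $e^{ijt}$. Holomorphic forms contain only positive spins, and $\lambda_0$ has spin $-k$. Let $\Pi$ be the projection onto positive spins, and let $F^-$ be the part of $F$ with spins less than $k$.

In Appendix C we prove three facts:

1. $\kappa=o(1)$ uniformly outside the discs $D'$.
2. On $D$ we have $\kappa=(1+o(1))\kappa_0$ uniformly, where $\kappa_0$ depends only on $x$ and $R$.
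3. $\int_{D'}|F^-|^2d\nu=o(1)A(v)$.

By fact 2 and (3.10)–(3.11), the form $\eta_v^{0,1}$ agrees on $D$ with $\kappa_0(2\bar v-\bar F\bar\lambda_0)$, up to an error of norm $o(1)\sqrt{A(v)}$. The positive spin part of this expression is $-\kappa_0\overline{F^-}\bar\lambda_0$, which is small on $D'$ by fact 3. On $D\setminus D'$ the whole of $\eta_v^{0,1}$ is small, by fact 1 and (3.10). Since $\Pi\bar a=0$, we get

$$\|\bar\partial\Pi g\|_{D}=\|\Pi\eta_v^{0,1}\|_D=o(1)\sqrt{A(v)}.$$

Let $g_1$ be the Cauchy transform of $\bar\partial\Pi g|_D$. The Beurling transform is an isometry of $L^2$, so $\|\partial g_1\|=o(1)\sqrt{A(v)}$. The difference $\Pi g-g_1$ is holomorphic on $D$, with Dirichlet norm $O(\sqrt{A(v)})$ by (4.2). Restricting it to $D'$ reduces that norm by at least the ratio of the radii, which tends to zero. Therefore

$$\|\Pi\partial g\|_{D'}=o(1)\sqrt{A(v)}. \tag{4.4}$$

We can now estimate (4.3). Outside the discs $D'$, the contribution is at most $\sup\sqrt\kappa\,\|\partial g\|\,\|b\|_\kappa$, and the supremum is $o(1)$ by fact 1. On $D'$ we replace $\kappa$ by $\kappa_0$, with an error $o(1)\|\partial g\|\,\|b\|_\kappa$. The form $\kappa_0b$ has only positive spins, so it pairs only with $\Pi\partial g$, and (4.4) applies. Altogether

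$$\|b\|_\kappa^2\le o(1)\sqrt{A(v)}\,\|b\|_\kappa .$$

Together with (3.11), this proves (4.1).

### 4.3 Determining the prepotential

Fix $u\notin L_0$, and write $u=u_0+\bar u_1$ with $u_0,u_1\in L_0$ and $u_1\neq0$. By fact 1, (3.11) and dominated convergence, $A(u_0)$ and $A(u_1)$ tend to zero.

Decompose $u=v+[\eta_{v'}]$, and let $b$ be the holomorphic part of $[\eta_{v'}]$. By (2.5),

$$H_R(u_1,v')=i\{u_1,u\}=\|u_1\|^2 .$$

The Cauchy-Schwarz inequality on $L_0$ then gives

$$A(v')\ge\|u_1\|^4/A(u_1)\to\infty .$$

On the other hand $v=u_0-b$, so (4.1) gives

$$\sqrt{A(v)}\le o(1)+o(1)\sqrt{A(v')} .$$

Substituting in (3.12),

$$H_R(u,u)=-(1+o(1))\,A(v')\to-\infty .$$

This proves part (b).

A regular Coulomb branch must therefore have $T\mathcal B\subset L_0$ at every point, and equality holds because both are Lagrangian. So $\mathcal B$ is an integral manifold of the foliation by Hitchin bases. The converse is part (a). This completes the proof of Theorem 1.

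## 5. A constraint on the spectrum

### 5.1 The real integral equation

Let $S=\{\pm\gamma_1,\dots,\pm\gamma_n\}$, where the $\gamma_j$ are a basis of $\hat\Gamma$. After an overall rotation, the hypothesis of Theorem 2 is

$$Z_{\gamma_j}=m_je^{i\alpha_j},\quad m_j>0,\quad\alpha_j\in\{0,\tfrac\pi2\},\qquad N_{ij}:=\langle\gamma_i,\gamma_j\rangle\sin(\alpha_j-\alpha_i)\ge0, \tag{5.1}$$

with zero pairing between nodes of equal phase. The symmetric matrix $N$ is the adjacency matrix of a connected graph. Let $\mu$ be its largest eigenvalue, with positive eigenvector $p$. By Smith's theorem [16], $\mu\le2$ exactly for the ADE and affine ADE graphs. We assume $\mu>2$.

Parametrize $\ell_{\gamma_j}$ by $\zeta=-e^{t+i\alpha_j}$. Put $E_j=2Rm_j\cosh t$ and $f_j=Y_{\gamma_j}+E_j$. Combining the terms $\pm\gamma_j$ in (2.1) gives

$$f=\mathsf N\log(1+e^{f-E}),\qquad(\mathsf Nf)_i=\sum_jN_{ij}\,K*f_j,\qquad K(t)=\frac1{2\pi\cosh t}. \tag{5.2}$$

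Let $\rho=(1+e^{E-f})^{-1}$. Let $(R_c,\infty)$ be the maximal interval on which the large $R$ solution continues analytically as a bounded real solution, with the compact self-adjoint operator $\mathsf T=\sqrt\rho\,\mathsf N\sqrt\rho$ having norm less than $1$. The linearization of (5.2) is invertible on this interval, so $J_R$ continues there too.

We first show that $R_c>0$. Since $\int K=\frac12$ and $\mu>2$, there are $\epsilon>0$ and a nonzero, compactly supported $\chi\ge0$ with $\mu K*\chi\ge(1+\epsilon)\chi$. One can take the top eigenfunction of $K*$ truncated to a long interval. Integrating (5.2) against $p\chi$ gives

$$\sum_jp_j\int\chi\,\big[f_j-(1+\epsilon)\log(1+e^{f_j-E_j})\big]\ge0 .$$

Suppose $E\le\delta$ on the support of $\chi$. There the logarithm is at least $f_j-\delta$. It is also at least $\log(1+e^{-\delta})$, because $f\ge0$. So the bracket is at most $\delta-\epsilon\log(1+e^{-\delta})$, which is negative for small $\delta$. Thus (5.2) has no bounded real solution at small $R$.

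### 5.2 Degeneration of the metric

Define $u$ by $u_{\gamma_j}=e^{i\alpha_j}p_j$. It lies in $V$, because $\mu u=\sum_jc_j\langle\,\cdot\,,\gamma_j\rangle$ with $c_j=-ie^{i\alpha_j}p_j$. Differentiating (2.1) and (2.2) with the contours held fixed gives

$$H_R(u,u)=H_\infty(u,u)-\frac1\pi\sum_{l\ge0}\big(\sqrt\rho\,e^{-t}p,\ \mathsf T^l\sqrt\rho\,e^{t}p\big). \tag{5.3}$$

All terms of the sum are positive. We claim that the sum tends to infinity as $R\downarrow R_c$.

Iterating (5.2) from $0$ gives an increasing sequence with limit $f^{\min}\le f$. Convexity gives $0\le f-f^{\min}\le\mathsf N\rho\,(f-f^{\min})$, and $\|\mathsf T\|<1$ then forces $f=f^{\min}$. Consequently $f$ increases as $R$ decreases. Each $f_j$ is also even and nonincreasing in $|t|$, since convolution with $K$ preserves these properties.

Suppose that the sum in (5.3), which is now monotone in $R$, stays bounded. Its first term bounds $\int\rho_j$. Since $|K'|\le K$, we have $f_j(t)\ge f_j(0)e^{-|t|}$, so $f_j(0)$ must stay bounded. Thus $f$ converges uniformly to a bounded solution at $R_c$. There $\|\mathsf T\|\le1$, and the sum still converges.

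If $\|\mathsf T\|=1$, then $\mathsf T$ has a nonnegative unit eigenvector $\varphi$ with eigenvalue $1$. Every even term of the sum is then at least $(\sqrt\rho\,e^{-|t|}p,\varphi)^2>0$, a contradiction. If $\|\mathsf T\|<1$, the implicit function theorem continues the solution past $R_c$, contradicting maximality. This proves the claim, so $H_R(u,u)\to-\infty$.

Now suppose that a Lagrangian plane $L$ were regular. Then $H_R|_L$ would be bounded below by a positive constant near $R_c$. The second equation in (2.5) would bound $H_R(v',v')$, and the first would then bound $H_R(u,u)$ from below. This contradiction proves Theorem 2.

### 5.3 Two-particle spectra

Consider a rank one theory with hypermultiplets $\pm\gamma_1,\pm\gamma_2$, where $\langle\gamma_1,\gamma_2\rangle=m\ge1$, in the chamber $\operatorname{Im}(Z_{\gamma_2}/Z_{\gamma_1})>0$. For $m=1$ and $m=2$ this is a finite chamber of the differentials displayed below [15, §12]. Our two theorems give the following.

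- For $m=1$, the regular Coulomb branches are exactly those of $\phi=(z^3+\Lambda z+c)\,dz^2$ at fixed $\Lambda$. This is the simplest Argyres-Douglas theory.
- For $m=2$, they are exactly those of $\phi=(\Lambda^2z^{-3}+2cz^{-2}+\Lambda^2z^{-1})\,dz^2$ at fixed $\Lambda$. This is the Seiberg-Witten solution of the pure $SU(2)$ theory [17].
- For $m\ge3$, no Coulomb branch containing a point with $Z_{\gamma_2}/Z_{\gamma_1}\in i\mathbb R_+$ is regular. Such points occur near any simple zero of $Z_{\gamma_1}$ at which $Z_{\gamma_2}$ has a nonzero limit.

The two surviving values of $m$ are the ones found by Cecotti and Vafa for theories with two vacua [2].

## Appendix A. Solving Hitchin's equation

The arguments here are standard; compare [8, 18].

Choose a smooth conformal metric $h_0$ on $C^\circ$ which equals $|\phi|$ outside small discs around the zeros and has negative curvature at the zeros. It is complete and has bounded geometry. With $h=e^{\hat U}h_0$, equation (3.1) becomes

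$$\Delta_{h_0}\hat U=2K_{h_0}+8R^2\big(e^{\hat U}-e^{-\hat U}|\phi|^2/h_0^2\big).$$

For large $M$, the constant $M$ is a supersolution and $\max(-M,\log(|\phi|/h_0))$ is a subsolution. So there is a bounded solution, and it has $\psi\ge0$. It is unique by the Omori-Yau maximum principle.

The linearization is $\Delta_{h_0}$ minus a potential bounded below by a positive constant. It is therefore invertible on bounded Hölder spaces, and as a map $H^2\to L^2$. Along the Hitchin base, $|\phi|^2/h_0^2$ varies polynomially in the bounded Hölder space, so the implicit function theorem gives real-analytic dependence on $R$ and $\phi$. The source in (3.8) is bounded and square integrable for $h_0$, because $v$ is holomorphic on $\Sigma$. Hence $F\in H^2$.

For (3.3), rescale to $R=1$ and work on an immersed flat disc of radius $d$. The Keller-Osserman bound gives $\psi\le C$ at distance $\frac12$ from its boundary. Since $\Delta\psi\ge16\psi$, comparison with $I_0(4|w|)$ gives $\psi\le Ce^{-d}$ at the center. Interior estimates then bound the gradient.

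## Appendix B. Asymptotics of flat sections

The closure of a sector is covered by finitely many sets $|\arg\zeta-\vartheta|\le\pi/4$, with $\vartheta$ in the open sector. Fix one of these sets, and fix trajectories of phase $\vartheta$ representing the edges.

Along an edge $w=w_0+e^{i\vartheta}t$, a constant change of basis brings (3.5) to the form $\Psi'=(\omega\sigma_3+B)\Psi$, where

$$\omega=R\big(e^{i\vartheta}/\zeta+\zeta e^{-i\vartheta}\big),\qquad B=\tfrac12e^{i\vartheta}\psi_w\sigma_1+R\zeta e^{-i\vartheta}\begin{pmatrix}\cosh\psi-1&-\sinh\psi\\ \sinh\psi&1-\cosh\psi\end{pmatrix}.$$

We have $\operatorname{Re}\omega\ge|\omega|/\sqrt2$. The distance to the zeros is positive along the edge and grows linearly at its ends. By (3.3), $B$ is integrable, and $\|B\|_{L^1}\le Ce^{-cR}$ for $|\zeta|\le1$ and large $R$.

The solution decaying at $t=-\infty$ is $e^{\omega t}m(t)$, where

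$$m_1(t)=1+\int_{-\infty}^t(Bm)_1\,dt',\qquad m_2(t)=\int_{-\infty}^te^{-2\omega(t-t')}(Bm)_2\,dt'. \tag{B.1}$$

It is holomorphic in $\zeta$. Its Wronskian with the solution decaying at the other end is the semiflat Wronskian times $m_1(\infty)$. Gronwall's inequality gives $m_1(\infty)=1+O(e^{-cR})$.

Now let $\zeta\to0$ at fixed $R$. Equation (B.1) gives successively $m_2=O(\zeta)$, then $m_1=1+O(\zeta)$, and then $m_2=B_{21}/2\omega+o(\zeta)$, all uniformly in $t$. Therefore

$$\log m_1(\infty)=\int\Big(B_{11}+\frac{B_{12}B_{21}}{2\omega}\Big)dt+o(\zeta)=R\zeta\int(\beta-\bar\lambda)+o(\zeta). \tag{B.2}$$

These normalizations agree on different edges ending at one vertex. Such edges eventually lie in a common immersed flat half-plane, at bounded distance from one another. By (3.3), the transport between them tends to the semiflat transport. So (B.1) defines a single flat section $s_p$ on that half-plane. Its semiflat asymptotics hold uniformly there, which shows that the line spanned by $s_p$ does not change as $\vartheta$ varies with $\operatorname{Re}\omega>0$.

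The four sides of a quadrilateral, taken with alternating signs, form the cycle $\gamma_E$. So the semiflat exponentials in the cross-ratio combine to $\exp R(Z_{\gamma_E}/\zeta+\zeta\bar Z_{\gamma_E})$, and the four terms (B.2) combine to (3.6).

It remains to check the sign. The semiflat eigenvector at $p$ is $(q^{1/2},-q^{-1/2})$, where $q$ is the branch of $\sqrt P$ for which $e^{-i\vartheta}q\,dz$ is positive toward $p$. Each side therefore contributes a constant $\pm2i$. The tangent turns through $2\pi$ around the quadrilateral, so the sign is the same for $12$, $23$, $34$ and opposite for $41$. These constants cancel in $\mathcal X_{\gamma_E}$.

Finally, the map $(\Psi_1,\Psi_2)\mapsto(e^{U/2}\bar\Psi_2,e^{-U/2}\bar\Psi_1)$ takes flat sections at $\zeta$ to flat sections at $1/\bar\zeta$ and preserves decay. Hence $\mathcal X_\gamma(1/\bar\zeta)=\overline{\mathcal X_\gamma(\zeta)}$, which gives the estimates for $|\zeta|\ge1$.

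## Appendix C. Estimates at small radius

We prove the three facts of Section 4.2, working on $\Sigma$ with $R$ small.

### A lower bound for $\psi$

Let $\mathcal G$ be harmonic away from the poles and the simple zeros of $\phi$, with $\mathcal G=-2kx+O(1)$ at each pole. At each branch point over a zero, with local coordinate $t$, let $\mathcal G=-\alpha\log|t|+O(1)$. The constant $\alpha>0$ is chosen to make the total charge vanish. Fix $0<\epsilon<1$ with $\epsilon\alpha<2$, and put $\mathcal G_R=\mathcal G+2\log(1/R)$.

Choose a strictly subharmonic function $\Theta$ on $\Sigma^\circ$ which equals $e^{2k(1-\epsilon)x}$ plus a harmonic function of size $O(x)$ near each pole. To obtain one, prescribe a positive Laplacian and absorb the excess flux with a logarithm at one pole. After multiplying by a constant, we have $\Theta_{w\bar w}\ge e^{\epsilon\mathcal G}$.

On the region $\{\mathcal G_R>0\}$ we have $2R^{2-2\epsilon}|\Theta|\le C_0$, independently of $R$. Set

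$$\underline\psi=\epsilon\mathcal G_R+2R^{2-2\epsilon}\Theta-C_0 .$$

Then $\underline\psi\le\epsilon\mathcal G_R$, and so

$$\underline\psi_{w\bar w}\ge2R^2e^{\epsilon\mathcal G_R}\ge4R^2\sinh\underline\psi .$$

On the boundary of the region, $\underline\psi\le0\le\psi$. At the branch points $\psi=-2\log|t|+O(1)$, so $\psi-\underline\psi\to+\infty$. The maximum principle gives $\psi\ge\epsilon\mathcal G_R-2C_0$. Outside the discs $D'$ we have $\mathcal G_R\to\infty$ uniformly. This proves fact 1.

### Rotational symmetry

Near a pole, let $\varrho=R^2|z\lambda/dz|^2$, which is comparable to $e^{-2k(x_*-x)}$. Put $\tilde\psi=\psi+\log\varrho$. With $\Delta=\partial_x^2+\partial_y^2$, equation (3.2) becomes

$$\Delta\tilde\psi=\Delta\psi=8\big(e^{\tilde\psi}-e^{-\tilde\psi}\varrho^2\big). \tag{C.1}$$

On $|x-x_*/2|<x_*/4$ the function $\varrho$ is exponentially small in $x_*$. There

$$\log\frac{2\pi^2}{x_*^2\cos^2\big(2\pi(x-x_*/2)/x_*\big)}$$

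solves $\Delta\tilde\psi=4e^{\tilde\psi}$, so it is a supersolution of (C.1) which blows up at both ends. Consequently, on $|x-x_*/2|\le x_*/8$,

$$0\le\Delta\psi\le Cx_*^{-2},\qquad 0\le\psi\le Cx_* .$$

On functions with zero mean in $y$, the Green function of the cylinder is integrable and decays exponentially. So the oscillation of $\psi$ on the circle $x=x_*/2$ is $O(x_*^{-2}+x_*e^{-x_*/8})=o(1)$.

On $D$, a rotation changes $\log\varrho$ by $O(e^{-x_*/2})$. Thus for a suitable $\delta=o(1)$, the function $\tilde\psi+\delta$ is a supersolution of every rotated version of (C.1). It dominates the rotated solution on $\partial D$, and also at the pole, where $\psi\to0$. By the maximum principle it dominates throughout $D$. This proves fact 2.

### The low spins of $F$

Let $\chi(x)$ vanish outside $D$, equal $1$ on $D'$, and be linear in $\log(x_*-x)$ in between. Then

$$|\chi'|\le\frac{C}{(x_*-x)\log x_*}.$$

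By (3.10), we have $\int|\nabla F|^2dx\,dy\le CR^2A(v)$. Since $\varrho$ is of order one on $x_*-1\le x\le x_*$, the integral of $|F|^2dx\,dy$ over that annulus obeys the same bound. Hardy's inequality in the variable $x_*-x$ then gives

$$\int|\chi'|^2|F|^2dx\,dy\le\frac{CR^2A(v)}{\log^2x_*}. \tag{C.2}$$

The weak form of (3.8) is

$$\frac1{4R^2}\int\nabla F\cdot\nabla\bar\varphi\,dx\,dy+\int(\kappa+\kappa^{-1})F\bar\varphi\,d\nu=2\int\kappa\xi\bar\varphi\,d\nu .$$

Take $\varphi=\chi^2F^-$, and replace $\kappa$ and $\lambda$ by $\kappa_0$ and $\lambda_0$. By fact 2, (3.10), (3.11) and the Cauchy-Schwarz inequality, the error is $o(1)A(v)$.

After this replacement, different spins are orthogonal. The right side vanishes, because $v/\lambda_0$ has only spins greater than $k$. The real part of the gradient term is

$$\frac1{4R^2}\int\big(|\nabla(\chi F^-)|^2-|\chi'|^2|F^-|^2\big)dx\,dy\ge-o(1)A(v),$$

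by (C.2). Since $\kappa_0+\kappa_0^{-1}\ge2$, we conclude that $\int\chi^2|F^-|^2d\nu=o(1)A(v)$. This proves fact 3.
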